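\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}

\title{A $9/4$-Approximation for CVRP with Unsplittable Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time $9/4$-approximation for the unsplittable Capacitated Vehicle Routing Problem (CVRP) in general metrics. The problem asks for a cheapest set of tours through a depot such that every client is served in full by one tour and no tour exceeds the vehicle capacity. The result improves on the ratio $3.194$ of Friggstad, Mousavi, Rahgoshay, and Salavatipour (2021) and on the best previous ratio, $5/2$, due to Wang (2026). We extend a matroid parity construction of Zhao and Xiao so that it also selects clients to fill capacity that tour partitioning leaves unused. A new partitioning lemma for trees makes this capacity available to clients of large demand.
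\end{abstract}

\section{Introduction}

The Capacitated Vehicle Routing Problem (CVRP) of Dantzig and Ramser \cite{DR} is a basic model of delivery from a central location. The input consists of a set $V$ of clients with demands, a depot $r$, a metric $c$ on $V\cup\{r\}$, and a vehicle capacity. We must serve all demands by tours through $r$, each within the capacity, at minimum total cost. In the \emph{splittable} version several tours may share the demand of a client. We study the \emph{unsplittable} version, where this is forbidden. It contains both the Traveling Salesman Problem (TSP) and bin packing.

Let $\alpha\le 3/2$ be the approximation ratio for metric TSP. Cutting a TSP tour into feasible segments gives ratio $\alpha+2$ \cite{HR,AG}, which Blauth, Traub, and Vygen \cite{BTV} lowered by a small constant. Friggstad, Mousavi, Rahgoshay, and Salavatipour \cite{FMRS} obtained $\alpha+1+\ln 2+\eps\approx 3.194$ by combining LP rounding with their \emph{$\delta$-tank lemma}, in which each vehicle keeps a $\delta$ fraction of its capacity in reserve. Zhao and Xiao \cite{ZX} replaced the TSP approximation by a tour found through matroid parity. This gave ratio $2$ for splittable demands and $2+\ln 2+\eps$ for unsplittable demands. Wang \cite{Wang} improved the latter to $5/2$. We prove the following.

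\begin{theorem}\label{thm:main}
Unsplittable CVRP has a deterministic polynomial-time $9/4$-approximation, for arbitrary metrics, demands, and capacity.
\end{theorem}

The tour of Zhao and Xiao is built, without regard to the demands, from trees attached to the depot and joined in pairs. We call the trees \emph{lanes} and the junctions \emph{hubs}. If both lanes are partitioned starting from their hub, the vehicle passing through the hub needs no reserve. It can therefore serve additional clients, and we let the matroid parity computation choose them: one client, two big clients, or a precomputed group of tiny clients.

A big client does not fit in the reserve, so it sometimes requires a second vehicle. To use that vehicle well, we partition the trees themselves instead of a tour obtained from them. We show that one path of each lane goes untraveled with probability $1/3$. This saving pays for sending the second vehicle along that path to take over part of the load.

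We do not reach the natural target of ratio $2$, which would match the splittable case. The running time has a large exponent, which we have not tried to reduce.

\subsection{Related Work}

Refinements of the approach of \cite{FMRS} gave ratio $3.159$ (Ebert and Weismantel, as reported in \cite{ZX,Wang}) and about $3.147$ \cite{ZXa}. A ratio below $3/2$ is NP-hard to achieve, even on trees \cite{GW}. Ratio $3/2+\eps$ is known for trees \cite{MZ}, and $2+\eps$ for the Euclidean plane \cite{GMZ}.

Several of our ingredients come from earlier work. The random cutting in Lemma~\ref{lem:lane} is a form of the $\delta$-tank procedure of \cite{FMRS} with $\delta=1/4$. The use of two graphic matroids to select paired trees is from \cite{ZX}. Wang \cite{Wang} applied quota trees to copies of small clients above a distance threshold, and we generate candidate groups in the same way. Measuring walks by their regret follows Friggstad and Swamy \cite{FS}. The new parts are the second vehicle in Lemma~\ref{lem:lane}, the hubs that serve clients, and their selection and analysis.

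\medskip\noindent\textbf{Organization of the paper:} Section~\ref{sec:prelim} gives notation and the partitioning lemma. Section~\ref{sec:hubs} constructs the hubs. Section~\ref{sec:alg} describes the algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Fix an instance with $n$ clients and rational data, and an optimal solution $\OPT$ of cost $\opt$. We scale the demands so that \emph{the capacity is $4$}, and call the scaled demand $s_v\in(0,4]$ the \emph{size} of $v$. Write $s(A)=\sum_{v\in A}s_v$, $\rho_v=2c(r,v)$, and $x^+=\max\{x,0\}$. Distinct points may be at distance zero.

The \emph{load} of a walk is the total size of the clients it serves. It may pass other clients without serving them, since these visits can be shortcut at the end. A \emph{feasible tour} is a closed walk through $r$ of load at most $4$.

\begin{definition}[Client types and weights]
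A client $v$ is \emph{small} if $s_v\le1$ and \emph{big} otherwise. A small client is \emph{tiny} if $s_v\le 0.3$. The \emph{weight} of $v$ is
\[
w_v=\begin{cases}s_v& s_v\le 1,\\ 2s_v-1& 1<s_v\le 2,\\ 3& s_v>2.\end{cases}
\]
For $A\subseteq V$, let $W(A)=\sum_{v\in A}w_v\rho_v$.
\end{definition}

We use two known algorithms. For the first, consider a multigraph whose edges are partitioned into pairs, called \emph{lines}. A \emph{parity base} is a set of lines whose edges form a spanning tree in every connected component.

\begin{theorem}[Iwata and Kobayashi \cite{IK}]\label{thm:parity}
Given rational weights on the lines, a minimum-weight parity base, if one exists, can be found in deterministic polynomial time.
\end{theorem}

\begin{theorem}[Chaudhuri et al.\ \cite{CGRT}; see also {\cite[Theorem 3.3]{CKP}} and \cite{Wang}]\label{thm:quota}
Fix $\eps>0$. Given a metric on $N$ points, two distinct points $x,y$, and $2\le k\le N$, one can find in deterministic polynomial time a tree on at least $k$ points whose cost is at most $1+\eps$ times that of a cheapest $x$--$y$ path on $k$ points.
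\end{theorem}

The \emph{regret} of a step from $x$ to $y$ is $c(x,y)+c(y,r)-c(x,r)\ge0$, and $\reg(P)$ is the total regret of the steps of a walk $P$. An \emph{arm at $p$} is a walk from $p$ to $r$. Its cost is $\rho_p/2$ plus its regret, and a direct step to $r$ has regret zero. In particular, a tour that goes from $r$ to $x$, follows a walk $P$ from $x$, and returns directly to $r$ costs $\rho_x+\reg(P)$.

\begin{definition}[Lanes]
A \emph{lane} $(T,p,A)$ consists of a tree $T$ containing $r$, a vertex $p$ of $T$ called the \emph{port}, and a set $A$ of clients located at vertices of $T$.
\end{definition}

\begin{lemma}[Lane lemma]\label{lem:lane}
Given a lane $(T,p,A)$ and $a\in[0,3]$, in polynomial time we can serve $A$ by feasible tours together with either of the following, at our choice:
\begin{enumerate}
\item[(a)] one arm at $p$, of load at most $a$;
\item[(b)] for a given $\beta\ge0$, two arms at $p$: a \emph{helper} of load $\mu\le\beta$, and a \emph{main arm} whose load is at most $a-\mu$ and also at most $\max\{2,\,a+1-\beta\}$.
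\end{enumerate}
Suppose $a$ is uniform in $[0,3]$ and (b) is chosen with probability at most $1/3$, where the choice and $\beta$ may depend on $a$. Then the cost of the tours plus the regret of the arms has expectation at most
\[
2c(T)-\rho_p+\tfrac13W(A).
\]
\end{lemma}

\begin{proof}
Serve each client $v$ with $s_v>2$ by its own tour, at cost $\rho_v=w_v\rho_v/3$. Move each remaining client to a new leaf, attached to its location by a zero-cost \emph{client edge}.

\emph{Pieces.} Let $S$ be the path from $p$ to $r$ in $T$. The \emph{branch} of an edge $e\notin S$ consists of $e$ and everything that $e$ separates from $S$. Its size is the total size of its clients. Delete the branches without clients. Call $e\notin S$ \emph{heavy} if its branch has size greater than $1$ and $e$ is not a client edge. The path $S$ and the heavy edges form a subtree, and we call the branches hanging from this subtree \emph{pieces}. A piece either has size at most $1$, or is a single client edge with a client of size in $(1,2]$.

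Let $Q$ be the following depth-first walk from $p$ to $r$. At each vertex of the subtree, it first explores the heavy edges leading away from $S$, then goes around each piece attached there, and then leaves. It traverses $S$ once and every other edge once in each direction. The two regrets of an edge sum to twice its cost, and $\reg(S)=c(S)-\rho_p/2$. Hence
\begin{equation}\label{eq:budget}
\reg(Q)+\reg(S)\le 2c(T)-\rho_p .
\end{equation}

\emph{Cutting.} Starting at $0$, lay out consecutive intervals, closed on the left and open on the right, one of length $w_v$ for each client $v$ in the order of $Q$. A piece of size $s$ occupies an interval of length $s+(s-1)^+\le3$. Call the first $s$ units its \emph{body} and the rest its \emph{tail}.

The \emph{cut points} are $a,a+3,a+6,\dots$. Each cut point $x$ that lies in the interval of a client $v$ creates a tour, which serves the pieces whose bodies end in $(x,x+3]$. If there are none, we discard the tour. Otherwise it goes from $r$ to $v$, and from there to the vertex where the piece of $v$ is attached. If $x$ lies in the body of that piece, the tour serves the piece on the way, using each of its edges at most once in each direction. If $x$ lies in the tail, this move has zero cost. The tour then follows $Q$ to the end of its last piece and returns to $r$.

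The pieces whose bodies end in $[0,a]$ form a prefix $F$ of the order. The arm in (a) serves them by following $Q$ from $p$ and returning to $r$ after the last one. Its load is at most $a$.

If $x$ lies in a tail, its tour has load at most $3$. If it lies at offset $o<s$ in the body of a piece of size $s$, the load is at most
\[
s+\bigl(3+o-s-(s-1)^+\bigr)^+=\max\{s,\ 3+o-(s-1)^+\}\le4 .
\]
So the tours are feasible. Apart from zero-cost edges, the tours and the arm together use each step of $Q$ at most once.

\emph{A saving.} Suppose there is a heavy edge. On taking its first heavy edge, $Q$ descends along a path $D$ of heavy edges, serving nothing, to a vertex $z$ with no heavy edge below it. The pieces at $z$ come next, and their total size exceeds $1$. Let their intervals begin at position $l$.

With probability $1/3$, some cut point $x$ lies in $[l,l+1)$. It then lies in the body of a piece at $z$. In this event we reassign the earlier pieces at $z$ to the tour of $x$, which goes around them when it reaches $z$. All bodies assigned to this tour lie in $[l,x+3]$, so its load is still at most $4$. The preceding tour or arm now stops before $D$, so $D$ is not used. If the arm loses pieces in this way, we remove them from $F$, which remains a prefix.

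Call the pieces up to and including those at $z$ the \emph{head}. If there is no heavy edge, let $D$ be empty and let the head consist of all pieces.

\emph{The helper.} For (b), scan the pieces of $F$ that lie in the head, in order. Give them to the helper until the next one would raise its load above $\beta$. The helper follows $Q$ to the end of its last piece and returns to $r$. The main arm is the arm from (a) with these pieces skipped. Only steps of $S$ and $D$ are used an additional time, so the regret grows by at most $\reg(S)+\reg(D)$.

The main arm has load at most $a-\mu$. For the other bound there are three cases.
\begin{itemize}
\item No piece is rejected. Then the helper takes all of $F$, or it takes an entire head of size greater than $1$. The remaining load is at most $2$.
\item The rejected piece is the last piece of $F$. Only this piece remains, and its size is at most $2$.
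\item The rejected piece has size $s$ and is not the last piece of $F$. Its tail then lies in $[0,a]$. Since $\mu+s>\beta$, the remaining load is at most $a-(s-1)^+-\mu\le a+1-\beta$.
\end{itemize}

\emph{Cost.} A tour starts at $v$ with probability at most $w_v/3$, and then costs $\rho_v$ plus its regret. Regrets are nonnegative, so the expected total is at most
\[
\tfrac13W(A)+\reg(Q)-\tfrac13\reg(D)+\tfrac13\bigl(\reg(S)+\reg(D)\bigr).
\]
The lemma follows from \eqref{eq:budget}.
\end{proof}

\section{Joining Lanes at Hubs}\label{sec:hubs}

We now join the arms of two lanes into tours, and use the room left in these tours for further clients.

\begin{definition}[Hubs]
A \emph{hub} has two ports $p,p'$ and \emph{owns} a set $O$ of clients. It has \emph{gain} $\Gamma$ if, for any lanes $(T,p,A)$ and $(T',p',A')$ with $A,A',O$ disjoint, we can compute in deterministic polynomial time feasible tours serving $A\cup A'\cup O$ at cost at most
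\[
2c(T)+2c(T')+\tfrac13\bigl(W(A\cup A'\cup O)-\Gamma\bigr).
\]
\end{definition}

Put $g_v=3$ if $v$ is tiny. For all other clients, put
\[
g_v=\begin{cases}3+s_v& 0.3<s_v\le2,\\ 9-2s_v& 2<s_v\le 5/2,\\ \min\{4,\,7-s_v\}& s_v>5/2.\end{cases}
\]

\begin{lemma}\label{lem:hubs}
The following hubs exist.
\begin{enumerate}
\item \emph{Group hub.} Let $G$ be a set of clients with $s(G)\le1$, let $T_G$ be a tree containing $G$, and let $p,p'\in G$. The hub with these ports that owns $G$ has gain $\frac32(\rho_p+\rho_{p'})+\pi(G)$, where
\[
\pi(G)=\sum_{v\in G}s_v\rho_v-6c(T_G).
\]
\item \emph{Single hub.} For each client $v$, there is a hub of gain $g_v\rho_v$ with both ports at $v$. It owns nothing if $v$ is tiny, and owns $v$ otherwise.
\item \emph{Pair hub.} Let $u,v$ be distinct big clients with $s_u\ge s_v$ and $q=4-s_u-s_v\in[0,1]$. The hub with ports $u,v$ that owns both has gain
\[
w_u\rho_u+w_v\rho_v+q\,\frac{\rho_u+\rho_v}{2}-(1+s_u)\,c(u,v)-(s_v-1)\,\frac{\rho_v-\rho_u}{2}.
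\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each hub we specify some $f\in[0,3]$. Draw $a$ uniformly from $[0,3]$. Set $b=f-a$ if $a\le f$, and $b=3+f-a$ otherwise. Then $b$ is also uniform in $[0,3]$. Apply Lemma~\ref{lem:lane} to the first lane with $a$ and to the second with $b$, using option (a) unless stated otherwise.

We complete the arms to tours that also serve $O$, reversing arms as needed. The \emph{overhead} is the cost of these tours minus the regret of the arms. If its expectation is at most $h$, then Lemma~\ref{lem:lane} gives the required cost in expectation, with
\begin{equation}\label{eq:gain}
\Gamma=3(\rho_p+\rho_{p'}-h)+W(O).
\end{equation}

\emph{Group hub.} Take $f=3$. Join the arms by a walk from $p$ to $p'$ that covers $T_G$ and costs at most $2c(T_G)$. The load is at most $a+b+s(G)\le4$, and we may take $h=(\rho_p+\rho_{p'})/2+2c(T_G)$.

\emph{Single hub.} If $v$ is small, use the same construction with a one-vertex tree. Suppose $v$ is big and write $s=s_v$. Every tour below has overhead $\rho_v$, so we only need to count tours. Take $f=4-s$ if $s\le5/2$, and $f=\min\{1,4-s\}$ otherwise. When $a\le f$, one tour serves both arms and $v$. It remains to treat $a>f$, where $a+b=3+f$.

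If $s>5/2$, then $a+b\le4$. One tour serves both arms and another serves $v$. The expected number of tours is $1+\max\{2,s-1\}/3$.

If $s\le5/2$ and $a>f+1$, use three tours, one for each arm and one for $v$. If $s\le 5/2$ and $f<a\le f+1$, use option (b) in both lanes. This event has probability at most $1/3$. Take $\beta=f$ in the first lane, and let $\mu$ be the load of its helper. Take $\beta=f-\mu$ in the second lane. The two helpers and $v$ form a feasible tour. The main arms, of loads $m$ and $m'$, form another:
\begin{itemize}
\item if $m\le a+1-f$, then $m+m'\le a+1-f+b=4$;
\item if $m'\le b+1-f+\mu$, then $m+m'\le(a-\mu)+(b+1-f+\mu)=4$;
\item otherwise $m\le2$ and $m'\le2$, by Lemma~\ref{lem:lane}(b).
\end{itemize}
So for $s\le5/2$ the expected number of tours is $1+\bigl(s-1+(s-2)^+\bigr)/3$. In every case, \eqref{eq:gain} evaluates to $g_v\rho_v$.

\emph{Pair hub.} Take $f=q$, with the first lane at $u$. Write $\bar\rho=(\rho_u+\rho_v)/2$ and $d=c(u,v)$. There are four ranges for $a$, of lengths $q$, $s_v-1$, $1$, and $s_u-1$.
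\begin{itemize}
\item $a\le q$. One tour serves both arms, $u$, and $v$. The overhead is $\bar\rho+d$.
\item $q<a<3-s_u$. Use option (b) in the second lane, with $\beta=4-s_u-a$. This has probability at most $1/3$ because $s_v\le2$. One tour serves the first arm and $u$, crosses to $v$, and continues along the helper. Another serves $v$ and the main arm. It is feasible because $b+1-\beta=4-s_v$ and $2\le4-s_v$. The overhead is $\bar\rho+d+\rho_v$.
\item $3-s_u\le a\le4-s_u$. Here $b\le4-s_v$, so each of $u,v$ forms a tour with its own arm. The overhead is $2\bar\rho$.
\item $a>4-s_u$. One tour serves $u$ and $v$. Another joins the arms by the edge $uv$ and has load at most $3+q\le4$. The overhead is $2\bar\rho+2d$.
\end{itemize}
Summing gives $3h=(6-q)\bar\rho+(1+s_u)d+(s_v-1)(\rho_v-\rho_u)/2$, and \eqref{eq:gain} gives the stated gain.

Finally, each construction depends on $a$ only through comparisons with polynomially many computable rationals. These come from the ranges above, the interval endpoints in the two lanes, and the prefix sums of piece sizes. We try one value of $a$ between each two consecutive breakpoints and keep the cheapest outcome.
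\end{proof}

\section{A $9/4$-Approximation}\label{sec:alg}

The algorithm first divides the tiny clients into groups. It then chooses all lanes and hubs in one matroid parity computation.

\paragraph{Groups.} Fix $\eps=1/1000$. Given the set $U$ of tiny clients not yet grouped, generate \emph{candidates} $(G,T_G)$ as follows. Every single client of $U$, with a one-vertex tree, is a candidate. Next, for each $t\in\{\rho_v:v\in U\}$, form a metric with $\lceil ns_v/\eps\rceil$ collocated copies of each $v\in U$ with $\rho_v\ge t$. Apply Theorem~\ref{thm:quota} to it for all $x,y,k$. For each resulting tree $T_G$, let $G$ be the set of clients with a copy in it. While $s(G)>1$, remove a client from $G$, leaving the tree unchanged. The result is a candidate.

Choose a candidate of maximum \emph{profit} $\pi(G)$, declare it a group, remove $G$ from $U$, and repeat until $U$ is empty. For a tiny client $v$, let $\pi_v$ be the profit of its group. Since single clients are candidates, $\pi_v\ge0$.

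\paragraph{The parity instance.} Let $V'$ contain two collocated copies $v^1,v^2$ of each client. The multigraph has two disjoint components $H_1$ and $H_2$, where $H_i$ has vertex set $V'\cup\{r_i\}$. For each group $G$ it has two further components $G^1,G^2$, called \emph{slots}, each with just two vertices. The lines are listed below. Each line has its own two edges, so parallel edges occur.
\begin{itemize}
\item \emph{Forest lines.} For distinct $x,y\in V'$: the edges $xy$ in $H_1$ and in $H_2$, with weight $2c(x,y)$.
\item \emph{Depot lines.} For distinct $x,y\in V'$: the edges $r_1x$ and $r_1y$, with weight $2c(r,x)+2c(r,y)$.
\item \emph{Single lines.} For each client $v$: the edges $r_2v^1$ and $r_2v^2$, with weight $-g_v\rho_v/3$.
\item \emph{Pair lines.} For each pair hub on $u,v$, of gain $\Gamma$: the edges $r_2u^1$ and $r_2v^1$, with weight $-\Gamma/3$.
\item \emph{Group lines.} For each group $G$, each $v\in G$, and $i\in\{1,2\}$: the edge $r_2v^i$ and an edge in slot $G^i$, with weight $-(3\rho_v+\pi(G))/6$.
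\item \emph{Idle lines.} For each group $G$: one edge in each of its slots, with weight $0$.
\end{itemize}

\begin{algorithm}[H]
\caption{$9/4$-approximation}\label{alg:main}
\begin{algorithmic}[1]
\STATE Partition the tiny clients into groups as above.
\STATE Find a minimum-weight parity base by Theorem~\ref{thm:parity}.
\STATE Read off lanes and hubs from the base, as in the proof of Lemma~\ref{lem:base}.
\STATE Apply Lemma~\ref{lem:hubs} to each hub and its two lanes, and return all resulting tours.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

Each application of Theorem~\ref{thm:quota} involves $O(n^2)$ points, and the parity instance has $O(n^2)$ lines. So the algorithm runs in deterministic polynomial time.

A \emph{selection} assigns to each tour $C\in\OPT$ one hub from Lemma~\ref{lem:hubs} whose ports are clients of $C$. Group hubs must use the algorithm's groups, each at most once. Such a group may contain clients of other tours.

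\begin{lemma}\label{lem:base}
For every selection of total gain $\Gamma^*$, Algorithm~\ref{alg:main} returns a feasible solution of cost at most $2\,\opt+\frac13(W(V)-\Gamma^*)$.
\end{lemma}

\begin{proof}
Consider any parity base. Its forest lines define a forest on $V'$. Since the base forms spanning trees of $H_1$ and $H_2$, each component of this forest has exactly one edge to $r_1$ and exactly one to $r_2$. Make the component a lane: the first edge attaches it to the depot, and the end of the second is its port.

Each slot contains exactly one edge of the base. Hence each group contributes either its idle line or exactly two group lines, and in the latter case these define a group hub. Single and pair lines define the corresponding hubs. Every lane thus belongs to exactly one hub.

No client is owned twice. A tiny client can be owned only through its group. Any other client $v$ can be owned only through a line containing an edge $r_2v^1$, and a base contains no two parallel edges. Assign each unowned client $v$ to the lane containing $v^1$. The weight of the base is twice the cost of the lanes minus a third of the total gain. By Lemma~\ref{lem:hubs}, the output costs at most this weight plus $W(V)/3$.

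It remains to find a base of weight at most $2\,\opt-\Gamma^*/3$. View each $C\in\OPT$ as a cycle through $r$, and replace each client by its two copies, visited consecutively. The lines of the selected hub specify two distinct copies on this cycle as ports. Delete one edge of the path between them that avoids $r$. This leaves two paths from $r$, each containing one port, of total cost at most $c(C)$. Take the forest lines of these paths, the depot line of their two edges at $r$, and the lines of the hub. Doing this for all tours and adding the idle lines of the unused groups gives the required base.
\end{proof}

We therefore need a selection of gain at least $W(V)-\frac34\opt$. The next lemma shows that tiny clients on a short path belong, on average, to profitable groups.

\begin{lemma}\label{lem:profit}
Let $t>0$. Let $H$ be a set of tiny clients on a path of cost at most $\ell$, with $s(H)\le4$ and $\rho_v\ge t$ for all $v\in H$. Then
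\[
\sum_{v\in H}s_v\pi_v\ \ge\ 0.3\,t\,s(H)-2.4\,\ell-0.075\,t .
\]
\end{lemma}

\begin{proof}
We first show that if $P$ is a path with nonempty vertex set $J\subseteq H$, and $z\le\min\{s(J),0.7\}$, then
\begin{equation}\label{eq:greedy}
\max_{v\in J}\pi_v\ \ge\ (z-\eps)t-6(1+\eps)c(P).
\end{equation}
Consider the first iteration that groups a client of $J$. At its start $J\subseteq U$, and it suffices to find a candidate with this much profit. If $|J|=1$, then $J$ itself will do. Otherwise use the threshold $\min_{v\in J}\rho_v$. The copies of the clients of $J$ form a path of cost $c(P)$ on $k\ge nz/\eps$ points. So one of the computed trees has at least $k$ points and costs at most $(1+\eps)c(P)$. Its client set $G$ satisfies $\sum_{v\in G}(ns_v/\eps+1)\ge nz/\eps$, whence $s(G)\ge z-\eps$. If clients are then removed, the size stays above $0.7$, because they are tiny. This proves \eqref{eq:greedy}.

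For $y\in[0,0.3]$, let $m(y)$ be the total size of the clients $v\in H$ with $\pi_v\le yt$. Shortcut the path to these clients and lay them out, in path order, as intervals of lengths $s_v$. Divide $[0,m(y)]$ into $k=\lceil m(y)/0.7\rceil\le6$ windows of length at most $0.7$. The clients that overlap a window in positive length form a subpath, and these subpaths are edge-disjoint. Apply \eqref{eq:greedy} to each, with $z$ the length of its window, and sum. This gives
\[
m(y)\le ky+\lambda,\qquad\text{where }\lambda=6\eps+6(1+\eps)\ell/t .
\]
Since $k\le1+m(y)/0.7$, we get $m(y)\le(y+\lambda)/(1-y/0.7)$. Moreover,
\[
\int_0^{0.3}\frac{dy}{1-y/0.7}=0.7\ln\tfrac74<0.392,
\qquad
\int_0^{0.3}\frac{y\,dy}{1-y/0.7}=0.7\bigl(0.7\ln\tfrac74-0.3\bigr)<0.065 .
\]
Thus $\int_0^{0.3}m(y)\,dy\le0.065+0.392\lambda\le0.075+2.4\,\ell/t$. Profits are nonnegative, so $\sum_{v\in H}s_v\pi_v\ge t\int_0^{0.3}\bigl(s(H)-m(y)\bigr)dy$, and the lemma follows.
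\end{proof}

For $C\in\OPT$, let $M^0_C$ be the largest gain of a single or pair hub with ports in $C$. Define
\[
Z_C(M)=\sum_{v\in C:\ v\text{ tiny}}s_v\,(3\rho_v+\pi_v-M)^+ .
\]
Here $3\rho_v+\pi_v$ is the gain of the group hub with both ports at $v$.

\begin{lemma}\label{lem:tour}
For every $C\in\OPT$ and $M\ge M_C^0$, we have $W(C)\le M+Z_C(M)+\frac34c(C)$.
\end{lemma}

\begin{proof}
Write $L=c(C)$ and $Z=Z_C(M)$. Every $v\in C$ satisfies $\rho_v\le L$ and $g_v\rho_v\le M$. We may assume $W(C)>0$, so $L,M>0$. We use the inequality
\begin{equation}\label{eq:ratio}
3.3\,w_v\le s_vg_v\qquad\text{if $v$ is not tiny}.
\end{equation}
For $s_v\le1$ it follows from $g_v>3.3$. For $1<s_v\le2$, the difference of the two sides is $(s_v-1.8)^2+0.06$. For $s_v>2$ we have $s_vg_v\ge10$, since $s(9-2s)\ge10$ on $[2,5/2]$, and $4s\ge10$ and $s(7-s)\ge10$ on $[5/2,4]$.

\medskip\noindent\textbf{Case 1: $M\le3.3L$.} Let $t=M/3.3\le L$. By \eqref{eq:ratio}, a client that is not tiny has $w_v\rho_v\le s_vt$. A tiny client has $w_v\rho_v\le s_vM/3=1.1\,s_vt$. Hence $W(C)\le4.4t=M+1.1t$, which suffices if $L\ge1.5t$.

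Suppose $L<1.5t$, and let $H$ be the set of tiny clients of $C$ with $\rho_v\ge t$. The parts of $C$ before the first and after the last client of $H$ each cost at least $t/2$. So Lemma~\ref{lem:profit} applies with $\ell=L-t$; if $H$ is empty, its conclusion is trivial. It gives
\[
Z\ \ge\ \sum_{v\in H}s_v(3\rho_v+\pi_v-3.3t)\ \ge\ 3\sum_{v\in H}s_v(\rho_v-t)-2.4(L-t)-0.075t .
\]
Therefore
\[
W(C)\le4t+\sum_{v\in H}s_v(\rho_v-t)\le M+\tfrac13Z+0.8L-0.075t\le M+Z+\tfrac34L .
\]

\medskip\noindent\textbf{Case 2: $M>3.3L$.} Scale distances and $M$ so that $L=1$. We show $W(C)-M\le3/4$. Let $B$ be the set of big clients of $C$, so $|B|\le3$. Put $\sigma=s(B)$ and $\theta=\sum_{v\in B}w_v/g_v$. The small clients contribute at most $4-\sigma$ to $W(C)$, and $3.3\,\theta\le\sigma$ by \eqref{eq:ratio}. If $\theta\le1$, then
\[
W(C)-M\le4-\sigma-(1-\theta)M\le4-\sigma-3.3+3.3\,\theta\le0.7 .
\]
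So assume $\theta>1$. Then $\sigma>3.3$, and $|B|\ge2$ because $w_v\le g_v$ for all $v$.

\emph{Three big clients.} All three have size below $2$. Concavity of $(2s-1)/(3+s)$ gives $\theta\le3(2\sigma-3)/(9+\sigma)$. Averaging the bounds $\rho_v\le1$ and $\rho_v\le M/g_v$ gives $\rho_v\le(1-1/\theta)+M/(\theta g_v)$. Since $\sum_{v\in B}w_v=2\sigma-3$, we obtain
\[
W(C)-M\le4-\sigma+(2\sigma-3)\Bigl(1-\frac1\theta\Bigr)\le1+\sigma-\frac{9+\sigma}{3}\le\frac23 .
\]

\emph{Two big clients.} Let $B=\{u,v\}$ with $s_u\ge s_v$. Write $s_v=2-\beta$ with $0\le\beta<1$, and put $x=\rho_u$ and $y=\rho_v$. Since $q=4-\sigma<0.7$, the pair hub on $u,v$ exists, and $K=3/4-q$ is positive. We have
\[
W(C)\le q+w_ux+w_vy,\qquad c(u,v)\le1-\frac{x+y}{2}.
\]
Suppose that $W(C)-M>3/4$. As $M$ is at least the gain of the pair hub,
\[
\frac34<(q+1+s_u)\Bigl(1-\frac{x+y}{2}\Bigr)+(s_v-1)\frac{y-x}{2}.
\]
Since $q+1+s_u=3+\beta$, this rearranges to
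\begin{equation}\label{eq:pair}
2x+(1+\beta)y<\tfrac94+\beta .
\end{equation}
We also have $M\ge g_ux$ and $M\ge g_vy$. If $s_u>5/2$, replace $g_u$ by the smaller number $9-2s_u$ for the rest of the proof. It still exceeds $w_u$, since $s_u<3$. We get
\[
w_vy-(g_u-w_u)x>K,\qquad w_ux-(g_v-w_v)y>K .
\]
Let $\Delta=w_uw_v-(g_u-w_u)(g_v-w_v)$. Adding these inequalities with multipliers $g_v-w_v$ and $w_v$ yields $\Delta x>Kg_v$. In particular, $\Delta>0$. By symmetry, $\Delta y>Kg_u$. Together with \eqref{eq:pair}, this implies
\[
E:=K\bigl(2g_v+(1+\beta)g_u\bigr)-\bigl(\tfrac94+\beta\bigr)\Delta<0 .
\]
We show that in fact $E\ge0$. We have $w_v=3-2\beta$ and $g_v=5-\beta$. Put $\eta=|s_u-2|$. From $s_v\le s_u\le4-s_v$ we get $0\le\eta\le\beta<1$.

If $s_u=2-\eta$, then $q=\eta+\beta$, $w_u=3-2\eta$, $g_u=5-\eta$, and $\Delta=5-8\eta-8\beta+3\eta\beta$. Expanding,
\[
E=\tfrac94\eta+\tfrac14\beta+\eta^2(1+\beta)+\beta\bigl(5\beta-\tfrac32\eta-2\eta\beta\bigr)\ge0 .
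\]
If $s_u=2+\eta$, then $q=\beta-\eta$, $w_u=3$, $g_u=5-2\eta$, and $\Delta=5+4\eta-8\beta+2\eta\beta$. Expanding,
\[
E=\tfrac14\beta+5\beta(\beta-\eta)+\eta\bigl(\tfrac92-2\eta(1+\beta)\bigr)\ge0 .
\]
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Form a bipartite multigraph between the tours of $\OPT$ and the groups. Each tiny client $v$ gives an edge between its tour $C(v)$ and its group, of weight $3\rho_v+\pi_v-M^0_{C(v)}$. Take a maximum-weight matching. A tour matched through $v$ selects the group hub with both ports at $v$. An unmatched tour $C$ selects a hub of gain $M^0_C$. This is a selection, and its gain $\Gamma^*$ equals $\sum_CM_C^0$ plus the weight of the matching.

By LP duality for bipartite matching, there are numbers $M_C\ge M_C^0$ and $\lambda_G\ge0$ such that
\[
\Gamma^*=\sum_CM_C+\sum_G\lambda_G,\qquad M_{C(v)}+\lambda_G\ge3\rho_v+\pi_v\quad\text{for all groups $G$ and }v\in G .
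\]
Since $s(G)\le1$, we have $\lambda_G\ge\sum_{v\in G}s_v(3\rho_v+\pi_v-M_{C(v)})^+$. Summing over the groups and applying Lemma~\ref{lem:tour},
\[
\Gamma^*\ge\sum_{C\in\OPT}\bigl(M_C+Z_C(M_C)\bigr)\ge W(V)-\tfrac34\opt .
\]
By Lemma~\ref{lem:base}, the output costs at most $2\,\opt+\frac14\opt=\frac94\opt$.
\end{proof}

\subsection{Limits of the Analysis}

The constant in Lemma~\ref{lem:tour} is best possible for the gains in Lemma~\ref{lem:hubs}. Take a tour with just two clients $u,v$ of size $2$, where $\rho_u=\rho_v=3$ and $c(u,v)=1$. It has $c(C)=4$ and $W(C)=18$, and its single and pair hubs all have gain $15$. This does not show that the ratio of the algorithm is tight. Whether unsplittable CVRP admits a $2$-approximation remains open.

\end{document}
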